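\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\def\O{{\mathcal O}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[$p$-parity for curves with a $p$-isogeny]
{A short proof of $p$-parity for elliptic curves with a $p$-isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field, with a rational isogeny of
prime degree $p$. T.~and V.~Dokchitser proved the $p$-parity conjecture for $E$
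when its reduction above $p$ is semistable, and not supersingular if $p=2$.
We give a short proof of this theorem and of the local formulae behind it.
It replaces the isogeny by its dual whenever convenient, and treats all
infinite and potentially multiplicative places at once, as twists of Tate
curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $\rk_p(E/K)$ be
the $\Z_p$-corank of its $p^\infty$-Selmer group. This equals the Mordell--Weil
rank when the $p$-primary part of the Tate--Shafarevich group is finite.
According to the Birch--Swinnerton-Dyer conjecture, its parity should be given
by the root number $w(E/K)=\prod_v w(E/K_v)$:

\begin{conjecture}
\label{conj}
For every prime $p$, we have $(-1)^{\rk_p(E/K)}=w(E/K)$.
\end{conjecture}

Our aim is a simpler proof of the following result.

\begin{theorem}[T. and V. Dokchitser, \cite{DD1} Thm. 2]
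\label{main}
Let $\phi:E\to E'$ be an isogeny of prime degree $p$ defined over $K$.
Suppose that at each prime above $p$ the reduction of $E$ is semistable and,
if $p=2$, not supersingular. Then $(-1)^{\rk_p(E/K)}=w(E/K)$.
\end{theorem}

As in \cite{DD1}, the problem is made local by Cassels' formula. For a
$p$-isogeny $\phi$ over a local field $F$ of characteristic $0$, put
$$
  z(\phi)=\frac{\#\coker(\phi:E(F)\to E'(F))}{\#\ker(\phi:E(F)\to E'(F))},
  \qquad \sigma_\phi(E/F)=(-1)^{\ord_p z(\phi)}.
$$
The formula (see \cite{Fis}, or \cite{DD3} Thm. 5.2) says that for every
$p$-isogeny over $K$,
\begin{equation}
\label{cassels}
  (-1)^{\rk_p(E/K)}=\prod_v\sigma_\phi(E/K_v).
\end{equation}

\begin{notation}
Throughout, $F$ is a finite extension of $\Q_l$, where $l=\infty$ is allowed
and $\Q_\infty=\R$. Its Hilbert symbol is $(\,,\,)$. For finite $l$, we write
$\O$, $\m=(\pi)$ and $k$ for the ring of integers, its maximal ideal and the
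residue field, $v$ for the valuation on $\bar F$ with $v(\pi)=1$, $I$ for the
inertia group, and $\Frob$ for a geometric Frobenius. Galois characters are
viewed as characters of $F^*$ by local class field theory.

We write $\hat\phi$ for the dual isogeny, and $\chi$, $\chi'$ for the
$\F_p^*$-valued characters by which Galois acts on $\ker\phi$ and
$\ker\hat\phi$. These are the composition factors of both $E[p]$ and $E'[p]$,
and $\chi\chi'$ is the mod $p$ cyclotomic character.
\end{notation}

We will prove the two local formulae of \cite{DD1}, under slightly weaker
hypotheses.

\begin{theorem}
\label{odd}
Let $\phi:E\to E'$ be an isogeny over $F$ of odd prime degree $p$.
If $l=p$, suppose that $E$ has good or potentially multiplicative reduction.
Then
$$
  w(E/F)=\sigma_\phi(E/F)\,\chi(-1).
$$
\end{theorem}

When $p=2$, there are models
\begin{equation}
\label{models}
  E:\ y^2=x^3+ax^2+bx,\qquad E':\ y^2=x^3-2ax^2+\delta x,\qquad \delta=a^2-4b,
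\end{equation}
in which the points $(0,0)$ generate $\ker\phi$ and $\ker\hat\phi$. The pair
$(a,b)$ is unique up to the scaling $(u^2a,u^4b)$, which does not affect the
next statement.

\begin{theorem}
\label{even}
Let $\phi:E\to E'$ be a $2$-isogeny over $F$, with $a\ne0$. If $l=2$, suppose
that $E$ has good ordinary or potentially multiplicative reduction. Then
$$
  w(E/F)=\sigma_\phi(E/F)\,(a,-b)(-2a,\delta).
$$
\end{theorem}

To deduce Theorem \ref{main}, multiply these formulae over all places of $K$
and use \eqref{cassels}. The factors $\chi(-1)$ and the Hilbert symbols
disappear by global reciprocity. The condition $a\ne0$ holds because $a=0$
gives $j(E)=1728$, whereas the hypothesis for $p=2$ forces $v(j(E))\le0$ at the
primes above $2$.

The proof in \cite{DD1} goes through the reduction types one by one. Three
observations remove most of that work.

First, each formula holds for $\phi$ if and only if it holds for $\hat\phi$
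(\S\ref{sDual}), so we may always take the easier of the two. In particular,
the difficult one of the two good ordinary cases at $2$ never has to be
computed.

Second, at all infinite and potentially multiplicative places, the easier
isogeny is a twist of one induced by the \emph{identity} map of $\bar F^*$
(\S\ref{sTate}). Its kernel and cokernel can be read off, and for $p=2$ the
descent map turns the Hilbert symbols into a single evident one
(\S\ref{ssTate2}). This replaces the analysis of signs over $\R$, the
$q$-expansions, and the Tamagawa numbers for the types I$_n$ and I$_n^*$.

Third, for odd $p\ne l$, a root number is determined by its value modulo $p$,
and this can be found from $\chi$ (\S\ref{sRoot}). So there is no need to
classify the Galois actions on $E[3]$ or to invoke the Fr\"ohlich--Queyrut
theorem.

Several ingredients have appeared before. The overall strategy and the use of
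formal groups come from \cite{DD1}. That paper also notes the symmetry between
$E$ and $E'$ in one case (type I$_n^*$, $p=2$), and our \S\ref{ssOdd2} and
\S\ref{ssOrd2} are condensed from parts of its \S\S7.3, 7.4 and 7.7.
Coates, Fukaya, Kato and Sujatha \cite{CFKS} proved a version of
Theorem~\ref{odd} for abelian varieties. The idea of applying Deligne's
congruence to parity problems, as in \S\ref{sRoot}, is not new: see
de La Rochefoucauld \cite{dLR} and Nekov\'a\v r \cite{Nek}, and compare
\cite{CFKS} \S2. The method of \S\ref{sFormal} for finding a tame character is
Serre's (\cite{Ser} \S1). \v Cesnavi\v cius \cite{Ces} used Tate curves at
finite places for odd $p$, together with a separate theorem on quadratic
twists, and the norm criterion that appears in Lemma \ref{tate} for $p=2$ is
found in \cite{DD4} as a statement about Tamagawa numbers.

The hypotheses above $p$ in Theorem \ref{main} are now known to be unnecessary.
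For $p\le3$ this is proved in \cite{DD3}, starting from the formulae of
\cite{DD1} and using modularity over totally real fields; we do not reprove
that extension. For $p\ge5$ it is the main theorem of \cite{Ces}, which we
recover in a remark at the end of \S\ref{sFormal}.

\section{Local terms and the dual isogeny}
\label{sDual}

From now on we work over $F$, and abbreviate $w=w(E/F)$ and
$\sigma=\sigma_\phi(E/F)$. Put
$$
  \kappa=\kappa_\phi=
  \begin{cases}
    \chi(-1), & p\text{ odd},\\
    (a,-b)(-2a,\delta), & p=2.
  \end{cases}
$$
Both local theorems assert that $w=\sigma\kappa$.

We take as known the same standard root numbers as \cite{DD1} does:
\begin{itemize}
\item[(R1)] $w=1$ for good reduction, and $w=-1$ if $l=\infty$ or the reduction
is split multiplicative. The twist of a split multiplicative curve by a
quadratic character $\eta\ne1$ has $w=\eta(-1)$
(\cite{Roh1} \S19, \cite{Roh2} Thm.~2).
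\item[(R2)] For odd $l$, we have $w=(-1,\pi)$ for type I$_0^*$, and
$w=(-2,\pi)$ for types III and III$^*$ (\cite{Kob} Thm. 1.1).
This is needed only for $p=2$.
\end{itemize}

To compute $\sigma$, note that if $\phi$ is injective on a subgroup $H$ of
finite index in $E(F)$, then
\begin{equation}
\label{index}
  z(\phi)=[E'(F):\phi H]\,/\,[E(F):H].
\end{equation}
Suppose $l$ is finite. Let $c,c'$ be the Tamagawa numbers of $E,E'$, and write
$\phi^*\omega'=\alpha\omega$, where $\omega,\omega'$ are the invariant
differentials of minimal models. Take $H=\hat E(\m^N)$ with $N$ large. The
formal logarithms turn $\phi|_H$ into multiplication by $\alpha$. The index of
$H$ is $c\cdot\#\tilde E_{ns}(k)\cdot(\#k)^{N-1}$, and $\#\tilde E_{ns}(k)$ is
an isogeny invariant. So we obtain the familiar formula (\cite{Sch} Lemma 3.8)
\begin{equation}
\label{tam}
  z(\phi)=(c'/c)\cdot(\#k)^{v(\alpha)}.
\end{equation}

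If $l\ne p$ and the reduction is additive, then $E_0$ of every finite
unramified extension of $F$ is a pro-$l$ group. Hence $E(F^{nr})[p^\infty]$
embeds in the geometric component group, which has order at most $4$
(\cite{Sil2} IV.9). Also, the $p$-part of $c$ is $\#E(F)[p^\infty]$, so in this
case
\begin{equation}
\label{tors}
  \ord_p z(\phi)=\ord_p\#E'(F)[p^\infty]-\ord_p\#E(F)[p^\infty].
\end{equation}

The hypotheses of Theorems \ref{odd} and \ref{even} are unchanged when $\phi$
is replaced by $\hat\phi$. So is the conclusion:

\begin{lemma}
\label{dual}
The formula $w=\sigma\kappa$ holds for $\phi$ if and only if it holds for
$\hat\phi$.
\end{lemma}

\begin{proof}
Let $n=[F:\Q_l]$. Put $s=(-1)^n$ if $l\in\{p,\infty\}$, and $s=1$ otherwise.
Isogenous curves have equal root numbers, so it is enough to show that
$\sigma_\phi\sigma_{\hat\phi}=s=\kappa_\phi\kappa_{\hat\phi}$.

We have $z(\phi)z(\hat\phi)=z([p])$. This can be computed on a subgroup of
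finite index in $E(F)$ isomorphic to $\Z_l^n$, or to $(\R/\Z)^n$ if $l=\infty$.
It is $p^n$ for $l=p$, $p^{-n}$ for $l=\infty$, and $1$ otherwise. This gives
the first equality.

For odd $p$ we have $\kappa_\phi\kappa_{\hat\phi}=\chi\chi'(-1)$, and for $p=2$
$$
  \kappa_\phi\kappa_{\hat\phi}
  =(a,-b)(-2a,\delta)\cdot(-2a,-\delta)(4a,16b)=(a,-1)(-2a,-1)=(-2,-1).
$$
Thus $\kappa_\phi\kappa_{\hat\phi}$ is the Artin symbol of
$N_{F/\Q_l}(-1)=(-1)^n$ in $\Q_l(\mu_p)/\Q_l$, respectively in
$\Q_l(\sqrt{-2})/\Q_l$. In either extension, $-1$ fails to be a norm exactly
when $l\in\{p,\infty\}$.
\end{proof}

\section{Tate curves}
\label{sTate}

In this section $p$ is any prime, and either $l=\infty$ or $E$ has potentially
multiplicative reduction.

For $q\in F^*$ with $|q|<1$, the Tate curve $E_q/F$ has $E_q(L)=L^*/q^\Z$ for
all finite extensions $L/F$, compatibly with the Galois action. Our curve $E$
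is the twist of some $E_q$ by a character $\eta$ with $\eta^2=1$. Over $\R$ and
$\C$ every elliptic curve is itself an $E_q$, and there we take $\eta=1$.
(See \cite{Sil2} V.1.1, V.2.3, V.3.1 and V.5.3.) For $r\in F^*$ with $|r|<1$,
the identity map of $\bar F^*$ induces a $p$-isogeny over $F$
$$
  \iota_r:E_{r^p}\longrightarrow E_r
$$
with kernel generated by $r$. Its dual is induced by $u\mapsto u^p$ and has
kernel $\mu_p$ (see \cite{Tat2} for finite $l$).

\begin{lemma}
\label{tate}
One of $\phi$, $\hat\phi$ is the twist by $\eta$ of some $\iota_r$.
If it is $\phi$, then
$$
  w\sigma=\eta(-1)\ \text{ for odd $p$},\qquad
  w\sigma=\eta(-r)\ \text{ for $p=2$}.
$$
\end{lemma}

\begin{proof}
The kernel of $\phi$ corresponds to a Galois stable subgroup $C\subset E_q$ of
order $p$. If $C=\mu_p$, then $\hat\phi$ is the twist of $\iota_q$. Otherwise
$C$ contains the class of exactly one $p$th root $r$ of $q$. By uniqueness
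$r\in F$, and $\phi$ is the twist of $\iota_r$.

Now let $\phi$ be the twist of $\iota_r$, so that $q=r^p$. If $\eta=1$, then
$F^*/r^{p\Z}\to F^*/r^\Z$ is onto with kernel of order $p$. So $\sigma=-1=w$.

If $\eta\ne1$, then $w=\eta(-1)$. Let $L/F$ be the quadratic extension cut out
by $\eta$, and $N$ its norm map. The points of $E(F)$ are those of $E_q(L)$
that are inverted by conjugation, so
$$
  E(F)=\{u\in L^*: Nu\in q^\Z\}/q^\Z.
$$
The group $H=\{u\in L^*:Nu=1\}$ embeds in $E(F)$, and $N$ identifies the
quotient with $(q^\Z\cap NL^*)/q^{2\Z}$. This has order $2$ if $\eta(q)=1$, and
order $1$ otherwise. The same holds for $E'$ with $r$ in place of $q$, and
$\phi$ is the identity on $H$. By \eqref{index}, $z(\phi)$ is a power of $2$,
so $\sigma=1$ for odd $p$. For $p=2$ we have $\eta(q)=\eta(r^2)=1$, and
\eqref{index} gives $\sigma=\eta(r)$.
\end{proof}

Galois acts trivially on $\ker\iota_r$, so the twist of $\iota_r$ has
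$\chi=\eta$. Hence Lemmas \ref{dual} and \ref{tate} prove Theorem \ref{odd} at
infinite and potentially multiplicative places.

\section{Root numbers modulo $p$}
\label{sRoot}

Here we prove Theorem \ref{odd} for potentially good reduction and $l\ne p$.
If the reduction is good, then $w=1$, $\sigma=1$ by \eqref{tam}, and
$\chi(-1)=1$ because $\chi$ is unramified. So assume that it is additive.

Let $R$ be the ring of integers of $\Q_p^{nr}$, embedded in $\C$. Consider
representations $U$ of the Weil group of $F$ on free $R$-modules of finite
rank, with an open subgroup of $I$ acting trivially. Define $\epsilon(U)$ using
an additive character of conductor $\O$ and the Haar measure that gives $\O$
volume $1$; this measure is self-dual. We need two general properties of
$\epsilon$-factors.
\begin{itemize}
\item[(E1)] $\epsilon(U)\,\epsilon(U^*(1))=(\det U)(-1)$, where $(1)$ denotes
the cyclotomic twist (\cite{Tat1} (3.4.4), (3.4.7)).
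\item[(E2)] The product $\epsilon(U)\det(-\Frob\,|\,U^I)$ is a unit of $R$, and
its class modulo $p$ depends only on the semisimplification of $U/pU$
(Deligne's congruence, \cite{Del} Thm. 6.5).
\end{itemize}

Let $\tilde\chi$ be the Teichm\"uller lift of $\chi$. The representations
$$
  T=T_p(E)\otimes R\qquad\text{and}\qquad W=\tilde\chi\oplus\tilde\chi^{-1}(1)
$$
both have composition factors $\chi,\chi'$ modulo $p$. By the Weil pairing,
$T\cong T^*(1)$ and $\det T$ is unramified. So (E1) gives $\epsilon(T)=\pm1$,
whence $w=\epsilon(T)/|\epsilon(T)|=\epsilon(T)$. It also gives
$\epsilon(W)=\chi(-1)$. Since $E(F^{nr})[p^\infty]$ is finite, $T^I=0$.
Therefore, by (E2),
$$
  w\equiv\chi(-1)\det(-\Frob\,|\,W^I)\pmod p.
$$
As $p$ is odd, it remains to see that the determinant is congruent to $\sigma$.

If $\chi$ is ramified, then so is $\chi'$. Then $W^I=0$ and neither curve has
an $F$-rational point of order $p$. So the determinant is $1$, and $\sigma=1$
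by \eqref{tors}.

If $\chi$ is unramified, then so is $\chi'$, and the determinant is congruent
to $\chi(\Frob)\chi'(\Frob)$. The group $E(F^{nr})[p^\infty]$ contains
$\ker\phi$ and has order at most $4$. So $p=3$ and the two groups are equal.
Hence $E(F)[3^\infty]$ has order $3$ if $\chi(\Frob)=1$, and order $1$ if
$\chi(\Frob)=-1$. The same is true of $E'$ and $\chi'$, and \eqref{tors} gives
$\sigma=\chi(\Frob)\chi'(\Frob)$, as required.

\section{Primes above $p$}
\label{sFormal}

Let $l=p$ be odd, and write $\#k=p^f$. Congruences in this section are modulo
the maximal ideal $\bar\m$ of the ring of integers of $\bar F$.

\begin{lemma}
\label{tame}
Let $\tau\in\bar F^*$ satisfy $g\tau/\tau\equiv\chi(g)$ for all $g\in I$, and
suppose that $m=(p-1)v(\tau)$ is an integer. Then $\chi(-1)=(-1)^{fm}$.
\end{lemma}

\begin{proof}
Let $\varpi^{p-1}=\pi$, and let $\theta(g)=g\varpi/\varpi\bmod\bar\m$ be the
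Kummer character of $F(\varpi)/F$. As $\tau/\varpi^m$ is a unit, $\chi=\theta^m$
on $I$, so $\chi(-1)=\theta(-1)^m$. The extension $F(\varpi)/F$ is totally and
tamely ramified of degree $p-1$, so a unit is a norm if and only if its residue
is a $(p-1)$th power. Hence $\theta(-1)=(-1)^{(p^f-1)/(p-1)}=(-1)^f$.
\end{proof}

\begin{lemma}
\label{formal}
Suppose $E$ has good reduction and the reduction of $\phi$ is inseparable.
Let $P$ generate $\ker\phi$, and let $t=-x/y$ on a minimal model. Then
$$
  t(iP)/t(P)\equiv i\quad(0<i<p)\qquad\text{and}\qquad(p-1)\,v(t(P))=v(\alpha).
$$
\end{lemma}

\begin{proof}
The reduced isogeny is injective on points, so $P$ lies in the formal group.
There $[i](t)=it+O(t^2)$, which gives the congruence. On formal groups, $\phi$
is a power series $\alpha t+\cdots\in\O[[t]]$ that is non-zero modulo $\m$. Its
zeros in $\bar\m$ are the $t(iP)$ for $0\le i<p$, and they are simple as $\phi$
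is separable. By Weierstrass preparation, the series is a unit times
$\prod_{i}(t-t(iP))$. Now compare the coefficients of $t$.
\end{proof}

We can now finish the proof of Theorem \ref{odd}. Only good reduction with
$l=p$ is left. There $w=1$, and $\sigma=(-1)^{fv(\alpha)}$ by \eqref{tam}.
Since $\hat\phi\phi=[p]$ has inseparable reduction, by Lemma \ref{dual} we may
assume that $\phi$ does. For $g\in I$ we have $g(t(P))=t(\chi(g)P)$. So by
Lemma \ref{formal}, Lemma \ref{tame} applies to $\tau=t(P)$ with $m=v(\alpha)$,
and $\chi(-1)=\sigma$. \qed

\begin{remark}
Although Theorem \ref{main} does not need it, the same two lemmas remove the
hypothesis on the reduction from Theorems \ref{main} and \ref{odd} when
$p\ge5$. This is the theorem of \v Cesnavi\v cius \cite{Ces}.

Let $l=p\ge5$ and let $E$ have potentially good reduction. Take minimal short
Weierstrass models for $E$ and $E'$. Their discriminants $\Delta,\Delta'$ have
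valuations $0\le d,d'<12$. Rescaling by $u=\Delta^{1/12}$ and
$u'=\Delta'^{1/12}$ gives models with good reduction over a finite extension of
$F$, and replaces $t$ by $ut$ and $\alpha$ by $\alpha u'/u$. As before, we may
assume that $\phi$ has inseparable reduction there. Lemma~\ref{formal} over
this extension shows that $t(iP)/t(P)\equiv i$ and that
$$
  m=(p-1)\,v(t(P))=v(\alpha)+\frac{d'-d}{12}-\frac{(p-1)d}{12}
   =v(\alpha)-\frac{pd-d'}{12}.
$$
This is an integer, because $[F(P):F]$ divides $p-1$. Hence
$(pd-d')/12=\lfloor pd/12\rfloor$. As $c,c'\le4$, we still have
$\sigma=(-1)^{fv(\alpha)}$, and Lemma \ref{tame} gives
$$
  \sigma\,\chi(-1)=(-1)^{f\lfloor pd/12\rfloor}=(-1)^{\lfloor p^fd/12\rfloor},
$$
where we used $p^2\equiv1\bmod 24$. The right-hand side is $w$, by Rohrlich's
formula (\cite{Roh2} Thm. 2, in the form given in \cite{DD2} Thm. 3.1).
\end{remark}

\section{Curves with a 2-isogeny}

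It remains to prove Theorem \ref{even}. We keep the models \eqref{models}, for
which
$$
  \Delta(E)=16b^2\delta,\qquad j(E)=256\,(b+\delta)^3/(b^2\delta).
$$

\subsection{Infinite and potentially multiplicative places}
\label{ssTate2}

By Lemmas \ref{dual} and \ref{tate}, we may assume that $\phi$ is the twist of
$\iota_r:E_{r^2}\to E_r$ by $\eta=(d,\,\cdot\,)$ for some $d\in F^*$, and we
have to show that $\kappa=(d,-r)$.

The points of order $2$ on $E_{r^2}$ are the classes of $r$, $-1$ and $-r$.
They are all rational, so there is a model
$$
  E_{r^2}:\ y^2=x(x+A)(x+B)
$$
on which they have $x$-coordinates $0$, $-A$ and $-B$ respectively. By descent
via $2$-isogeny (\cite{Sil1} X.4.9), a preimage under $\hat\iota_r$ of a
rational point $(x,y)$ with $x\ne0$ has field of definition $F(\sqrt x)$. But
$\hat\iota_r$ is the squaring map, so the preimages of the classes of $-1$ and
$-r$ have fields of definition $F(\sqrt{-1})$ and $F(\sqrt{-r})$. Therefore
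$$
  A\in F^{*2}\qquad\text{and}\qquad B\in rF^{*2}.
$$
The twist $E$ is $y^2=x(x+dA)(x+dB)$, and $\delta=d^2(A-B)^2$ is a square.
Expanding the relation $\bigl(\frac X{X+Y},\frac Y{X+Y}\bigr)=1$ gives the
identity $(X+Y,-XY)=(X,Y)$. Hence
$$
  \kappa=(a,-b)=(dA+dB,\,-dA\cdot dB)=(dA,dB)=(d,dr)=(d,-r).
$$

\subsection{Potentially good reduction, $l\ne2$}
\label{ssOdd2}

As $j(E)$ is integral, $b$ and $\delta$ have the same valuation $n$. After
scaling, $0\le n\le3$. From $a^2=\delta+4b$ we get $2v(a)\ge n$, and if this
inequality is strict then $-b\delta=4b^2(1-a^2/4b)$ is a square. Now write
$$
  \kappa=(a,-b\delta)(-2,\delta).
$$
For odd $n$ the inequality is strict, so $\kappa=(-2,\pi)$. For even $n$ we
have $(-2,\delta)=1$, and either $v(a)=n/2$ or $-b\delta$ is a square. As
$v(b\delta)$ is even, $\kappa=(-b\delta,\pi)^{n/2}$ in both cases.

If $n=0$, the reduction is good and $w=\sigma=\kappa=1$. For $n=1,2,3$, Tate's
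algorithm (\cite{Sil2} IV.9) applies to \eqref{models} with no change of
variables, and both curves have type III, I$_0^*$, III$^*$ respectively. These
component groups are killed by $2$, so $E(F)[2^\infty]=E(F)[2]$. This group has
order $4$ if $\delta$ is a square, and order $2$ otherwise. The same holds for
$E'$ with $b$ in place of $\delta$. By \eqref{tors}, $\sigma=-1$ if and only if
exactly one of $b,\delta$ is a square. Together with (R2), this gives
$$
\begin{array}{c|ccc}
   & w & \sigma & \kappa\\ \hline
  n=1,3 & (-2,\pi) & 1 & (-2,\pi)\\
  n=2 & (-1,\pi) & (b\delta,\pi) & (-b\delta,\pi)
\end{array}
$$
and $w=\sigma\kappa$ in each row.

\subsection{Good ordinary reduction, $l=2$}
\label{ssOrd2}

The reduction of $\hat\phi\phi=[2]$ has separable degree $2$, so by Lemma
\ref{dual} we may assume that the reduction of $\phi$ is separable. Then
$\alpha$ is a unit, and $\sigma=1=w$ by \eqref{tam}. Moreover, $\phi$ is
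injective on the formal group, so the point of order $2$ in $\ker\phi$ has
integral coordinates on a minimal model. Moving it to $(0,0)$ gives a minimal
model
$$
  y^2+a_1xy=x^3+a_2x^2+bx.
$$
Completing the square leads to \eqref{models} with $4a=a_1^2+4a_2$. The
discriminant $b^2((4a)^2-64b)$ is a unit, hence so are $b$ and $4a$.

Now $F(\sqrt a)$ is the splitting field of $X^2+a_1X-a_2$, whose discriminant
$4a$ is a unit. So it is unramified over $F$, and $(a,-b)=1$. Finally,
$\delta/a^2=1-64b/(4a)^2$ lies in $1+4\m$, so $\delta$ is a square by Hensel's
lemma. Thus $\kappa=1$.

This completes the proof of Theorem \ref{even}, and with it that of
Theorem \ref{main}. \qed

\end{document}
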